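\documentclass[10pt,aps,prd,preprint,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\title{\Large\bf Next-to-leading order neutrino dispersion relations at finite temperature and density in broken gauge theories and in the Left-Right Symmetric Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the dispersion relation of a neutrino with thermal momentum through order $g^3T$ in a general weakly coupled gauge theory at finite temperature and density, when the masses generated by symmetry breaking are of order $gT$. One-loop results are incomplete in this regime, because Debye screening is as important as the boson masses. After resummation the effective thermal mass has a closed form. The gauge boson mass of the one-loop formula is replaced by the matrix $(M^2+m_D^2)^{1/2}$, and a double commutator carries the dependence on the lepton masses. For small asymmetries we also obtain the matter potential to the same order. We check gauge independence explicitly and apply the results to the unbroken, parity-broken and fully-broken phases of the Left-Right Symmetric Model. The last case includes the Standard Model below the electroweak crossover.
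\end{abstract}

\maketitle

\section{Introduction}

Neutrino oscillations are driven by small energy differences, so they respond to any energy shift caused by a medium. In the early universe this shift depends on the temperature $T$ and on the lepton asymmetries. It determines where active and sterile levels cross, and it enters the kinetic equations of low-scale leptogenesis just below the electroweak crossover \cite{GL16,GL18}. The same question arises near other gauge transitions, such as the breaking of parity in the Left-Right Symmetric Model (LRSM) \cite{MS}.

Just below such a transition the gauge boson masses $M$ are of order $gT$, like the Debye masses $m_D$. The energy shift of a neutrino with momentum $k\sim T$ is then of order $g^2T$, and the boson masses first affect its thermal mass at relative order $g$. Our goal is to calculate the energy completely through this next-to-leading order (NLO), for any gauge group and scalar sector.

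Thermal masses of chiral fermions were derived by Weldon \cite{Weldon}. The one-loop neutrino self-energy with massive weak bosons was studied in \cite{NR,DNT,QV}. Villalba-Pardo and Quimbay \cite{VQ} expanded it at high temperature, with masses and chemical potentials, and applied it to the LRSM. Their effective mass contains a term linear in $M$ and a tadpole proportional to $1/M^2$. Ghiglieri and Laine \cite{GL16,GL18} gave the one-loop energy shift at arbitrary $M/T$, with the tadpole screened by the method of \cite{KS}. They noted in \cite{GL18} that their treatment of the chemical potentials is incomplete when the Higgs expectation value is of order $T$. They also noted that $O(g)$ corrections to the relation between chemical potentials and densities were known only in the symmetric phase (see \cite{BS}).

Beyond one loop, the NLO asymptotic mass is known for unbroken gauge theories. It was inferred from thermodynamics in \cite{BIR} and derived by Caron-Huot \cite{CH1}; see also \cite{Photon}. In the broken electroweak phase the neutrino damping rate is known at leading order \cite{GL16} and at NLO \cite{JL}. To our knowledge, the real part of the pole has not been obtained at NLO in a broken phase.

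We calculate that real part here. The method is Caron-Huot's: we separate hard from soft momenta \cite{CH1} and reduce light-cone correlators to static ones \cite{CH2,AGZ}. The new results are the effective mass (\ref{mass}) and the matter potential (\ref{pot}), with the background (\ref{Abar}). The double commutators in these formulas vanish in a symmetric phase. In a broken phase they are needed for gauge independence.

Neutrinos of soft momentum, $k\lesssim gT$, pose a different problem, which we do not treat. Their spectrum near the electroweak scale was studied in \cite{Boy,Miura}, and the NLO fermion mass at rest in unbroken theories in \cite{CGP}.

Section \ref{s2} describes the model and the regime considered. Section \ref{s3} derives the dispersion relation. Section \ref{s4} gives the effective masses and potentials in the three phases of the LRSM and discusses gauge independence. Section \ref{s5} contains our conclusions.

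\section{Relevant aspects of the LRSM}\label{s2}

The gauge group of the LRSM is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with generators $gT_L^a$, $gT_R^a$ and $g'(B-L)/2$. The scalars are a bidoublet $\Phi$ and two triplets $\Delta_{L,R}$. They couple to the lepton doublets $L$ and $R$ through
\begin{equation}
-{\cal L}_Y=\bar L(y_1\Phi+y_2\tilde\Phi)R+\tfrac12\left(L^Ty_\Delta Ci\sigma_2\Delta_LL+R^Ty_\Delta Ci\sigma_2\Delta_RR\right)+{\rm h.c.}
\end{equation}
The expectation value $v_R/\sqrt2$ of $\Delta_R$ breaks parity, and that of $\Phi$ breaks the electroweak group.

To treat all phases together we use a general notation, with left-handed Weyl fermions $\psi$ and real scalars $\phi$. The covariant derivatives are $\partial_\mu-iA^a_\mu t^a$ on $\psi$ and $\partial_\mu-iA^a_\mu\theta^a$ on $\phi$. The Hermitian generators include the couplings, and $[t^a,t^b]=if^{abc}t^c$. The scalar potential is $V(\phi)$, and the fermion mass term is $-\frac12\psi^T{\cal M}\psi+{\rm h.c.}$, with
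\begin{equation}
{\cal M}(\phi)={\cal M}_0+Y_i\phi_i,\qquad M^2_{ab}(\phi)=\phi\cdot\theta^a\theta^b\phi .
\end{equation}
Here $M^2$ is the gauge boson mass matrix. The chemical potentials form a matrix $\mu$ acting on $\psi$. They belong to conserved global charges that commute with the $t^a$ and under which the bosons are neutral.

Modes of momentum $\sim T$ generate the standard Debye masses, thermal potential and gauge charge density \cite{BP,KLRS,KS}:
\begin{align}
(m_D^2)_{ab}&=\frac{T^2}{3}f^{acd}f^{bcd}+\frac{T^2}{6}\tr\theta^a\theta^b+\frac16\tr\Big[t^at^b\Big(T^2+\frac{3\mu^2}{\pi^2}\Big)\Big],\label{debye}\\
V_T&=V+\frac{T^2}{24}\tr(V''+3M^2)+\frac1{24}\tr\Big[{\cal M}^\dagger{\cal M}\Big(T^2+\frac{3\mu^2}{\pi^2}\Big)\Big],\\
J_a&=\tfrac16\tr(t^a\mu\,\tau^2),\qquad \tau^2\equiv T^2+\mu^2/\pi^2 .
\end{align}
Let $v$ be the minimum of $V_T$. We write $M$, $M_E$ and $M_S$ for the non-negative square roots of the matrices
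\begin{equation}
M^2(v),\qquad M_E^2=M^2(v)+m_D^2,\qquad M_S^2=V_T''(v).
\end{equation}
The loop-corrected expectation values are $v_1=\langle\phi\rangle$ and $\bar A^a=\langle A_0^a\rangle$, and $m={\cal M}(v_1)$.

We work under the following assumptions.
\begin{enumerate}
\item Gauge and Yukawa couplings are $O(g)$, quartic couplings are $O(g^2)$, and cubic couplings are $O(g^2T)$, with $g\ll1$.
\item We have $v\lesssim T$ and $m\lesssim gT$. The non-zero eigenvalues of $M$ and $M_S$ are of order $gT$, and the only massless scalars are the would-be Goldstone bosons.
\item The neutrino momentum is $k\sim T$.
\item We have $\mu\lesssim T$ and $\bar A^at^a=O(g^2T)$.
\end{enumerate}
The last condition is automatic for $\mu=O(g^2T)$, where the matter potential is comparable to the thermal energy shift. It also allows large flavor asymmetries whose gauge charges cancel, such as $\mu_e=-\mu_\mu$. All error estimates below refer to the weak-coupling expansion and hold up to logarithms of $g$.

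\section{Dispersion relations for left-handed neutrinos}\label{s3}

We first identify the loop momenta that contribute, following \cite{CH1}. Hard momenta at generic angles need no resummation. At one loop they add $m_T^2/2k$ to the energy, where \cite{Weldon,CH1}
\begin{equation}
m_T^2=\tau^2\left(\tfrac14t^at^a+\tfrac18Y_i^\dagger Y_i\right).\label{mT}
\end{equation}
A mass insertion or a second hard loop costs a factor $g^2$. Hard corrections to the coupling between the neutrino and a soft field are also of relative order $g^2$. The internal fermion may instead be soft, or collinear with the boson with transverse momentum $\sim gT$. These regions have no Bose enhancement, and their phase space is smaller than the hard one by $g^2$. Multiple scattering changes the collinear contribution only by a factor of order one \cite{AMY}. All these corrections to the energy are therefore $O(g^4T)$.

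There remain the soft bosons, of momentum $\sim gT$ and occupation number $\sim1/g$. Their propagators contain the hard thermal loop (HTL) self-energies \cite{BP}, and each soft loop costs a factor $g$.

Take the neutrino momentum along $z$ and set $n^\mu=(1,0,0,1)$. We remove the phase $e^{-ik(x^0-x^3)}$ and split the spinor into its large and small light-cone components. The kinetic operator of the small component is $2k+O(gT)$. Eliminating that component gives the Hamiltonian in a soft field,
\begin{equation}
\hat H=p_z-n\cdot A^at^a+\frac1{2k}\left[({\bf p}_\perp-{\bf A}^a_\perp t^a)^2+{\cal M}^\dagger{\cal M}(\phi)+m_T^2\right]+\hat H_{\rm spin}+O(k^{-2}).\label{Hsoft}
\end{equation}
Its value in the constant background, at zero residual momentum ${\bf p}$, is
\begin{equation}
h=-\bar A^at^a+\frac{m^\dagger m+m_T^2}{2k}=O(g^2T).
\end{equation}

The part $\hat H_{\rm spin}$ is of order $1/k$. It contains $F_{12}^at^a$ and a helicity-flipping term proportional to $D_\perp{\cal M}$. At our order these could contribute only by interfering with the vertex $n\cdot A$. The first does not, because $\langle F_{12}\,n\cdot A\rangle=0$ by the reflection symmetry of the HTL propagators. The second does not, by conservation of angular momentum about $z$. Terms of order $k^{-2}$ contribute $O(g^4T)$.

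Let $E=\omega-k$. Through order $g^3T$ three contributions to the self-energy are left:
\begin{itemize}
\item[(a)] one soft loop containing the boson occupation number, to first order in $1/k$ and in $E-h$;
\item[(b)] one soft loop containing the fermion occupation number, with two vertices $n\cdot A$;
\item[(c)] two soft loops with only vertices $n\cdot A$ on the fermion line, together with the other $O(g)$ corrections to the exchanged propagator.
\end{itemize}
We now show that (b) and (c) do not shift the real energy, and then evaluate (a).

The fermion propagator of (\ref{Hsoft}) depends on the boson momentum $Q=(q^0,{\bf q})$ only through ${\bf q}_\perp$ and $\ell=q^0-q_z$. We can thus integrate the boson propagator over $q^0$ at fixed $\ell$ and ${\bf q}_\perp$. In a covariant gauge the retarded propagator $G^R$ is then analytic for ${\rm Im}\,q^0>0$, because it is supported at $x^0\ge|x^3|$. The advanced propagator $G^A$ is analytic in the lower half-plane.

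The transverse and longitudinal functions $G_{T,L}=(M^2+\Pi_{T,L}-Q^2)^{-1}$ are bounded at large $q^0$. Their projectors, contracted as in $n^\mu n^\nu G_{\mu\nu}$ and $n^\mu G_{\mu\perp}$, fall at least as $1/q^0$, and so does the gauge term. For these components, closing the contours gives the sum rule of \cite{AGZ,CH2}:
\begin{equation}
\int\frac{dq^0}{2\pi i}\,\frac{T}{q^0}\,\big[G^R-G^A\big](q^0,{\bf q}_\perp,q^0-\ell)=T\,G^R(0,{\bf q}_\perp,-\ell).\label{sumrule}
\end{equation}
The left side is the integral of the symmetrized correlator, since $\frac12+n_B(q^0)=(T/q^0)[1+O(g^2)]$ for soft momenta. The argument applies unchanged to matrix-valued propagators. Hence (a) involves only static propagators. The remaining correlators in (a), $\langle A_\perp A_\perp\rangle$ and $\langle\phi\phi\rangle$, are taken at a single point, so their soft parts are static too.

In contribution (b) the internal fermion is on shell, so $\ell=0$. There
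\begin{equation}
n^\mu n^\nu G^R_{\mu\nu}=\frac{q_\perp^2}{q_0^2+q_\perp^2}\,(G_T-G_L)=O(q_0^{-2}).
\end{equation}
The integral over $q^0$ can be closed in the upper half-plane and vanishes. This cancellation was anticipated in \cite{CH1} for the unbroken case.

In contribution (c) we may set $h=0$ and $\bar A=0$ and treat the soft fields as a classical ensemble. The HTL dynamics depends on $\mu$ only through $m_D^2$ and $V_T$. The ensemble and the gauge condition are therefore invariant under the CPT transformation
\begin{equation}
A_\mu(x)\to-A_\mu(x_*-x),\qquad\phi(x)\to\phi(x_*-x),
\end{equation}
for any point $x_*$. The fermion evolves over a time $s$ by the Wilson line ${\cal W}(s)$ from $0$ to $sn$. For $x_*=sn$ the transformation reverses this line, so $\langle{\cal W}(s)\rangle=\langle{\cal W}(s)\rangle^\dagger$. The propagator $-i\int_0^\infty ds\,e^{iEs}\langle{\cal W}(s)\rangle$ is then anti-Hermitian at imaginary $E$, and so is the self-energy, order by order. Thus (c) corrects only the damping rate.

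For $\mu\sim T$ there is one more $O(g)$ correction to the gauge propagator: the hard self-energy of order $g^2\mu Q$. It is symmetric in the gauge indices and odd in $Q$, hence antisymmetric in the Lorentz indices. Being transverse, it is proportional to $\epsilon_{\mu\nu\rho\sigma}Q^\rho u^\sigma$, where $u$ is the plasma velocity \cite{LaineCS}. It drops out of $n^\mu n^\nu G_{\mu\nu}$.

We turn to (a). The static fields have the action
\begin{align}
S&=\frac1T\int d^3x\left[\tfrac14F_{ij}^2+\tfrac12(D_i\phi)^2-\tfrac12(D_iA_0)^2+U\right],\nonumber\\
U&=V_T(\phi)-\tfrac12A_0\cdot[M^2(\phi)+m_D^2]A_0-J\cdot A_0,\label{static}
\end{align}
where the fluctuations of the Minkowskian $A_0$ are integrated along the imaginary direction. At $\bar A=0$, in the $R_\xi$ gauges,
\begin{gather}
\langle A_0A_0\rangle=-T\Delta_E,\qquad\langle A_iA_j\rangle=T(\delta_{ij}\Delta+q_iq_j\Lambda),\qquad\langle\delta\phi\,\delta\phi\rangle=T\Delta_S,\nonumber\\
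\Delta=\frac1{q^2+M^2},\qquad\Delta_E=\frac1{q^2+M_E^2},\qquad\Lambda=\frac{(\xi-1)\Delta}{q^2+\xi M^2}.
\end{gather}
In the Landau gauge $\Delta_S=(q^2+M_S^2)^{-1}$. For other $\xi$ the Goldstone bosons have squared masses $\xi M^2$. We give unbroken gauge fields a small mass as an infrared regulator.

For $\bar A\ne0$ we use the Landau gauge. The terms of the quadratic action that are linear in $\bar A$ mix $A_0$ with $\partial_iA_i$ and with $\delta\phi$. The first mixing vanishes in this gauge. The second is of relative order $g$ and must end on a scalar vertex of order $1/k$, so it contributes $O(g^4T)$. The same propagators can therefore be used.

Define ${\bf e}=({\bf q}_\perp/2k,1)$ and $\eta={\bf e}\cdot{\bf q}=q_z+q_\perp^2/2k$. Second-order perturbation theory in (\ref{Hsoft}), together with (\ref{sumrule}), gives
\begin{align}
\Sigma(E)=T\int_{\bf q}\Big\{&t^a\frac1{E-h-\eta+i\epsilon}\,t^b\,\big(\Delta-\Delta_E+\eta^2\Lambda\big)_{ab}\nonumber\\
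&+\frac{t^at^b}{2k}\big(2\Delta+q_\perp^2\Lambda\big)_{ab}+\frac{Y_i^\dagger Y_j}{2k}(\Delta_S)_{ij}\Big\},\label{Sigma}
\end{align}
where $\int_{\bf q}=\int d^3q/(2\pi)^3$ and we used ${\bf e}^2=1+O(k^{-2})$.

We evaluate the integrals in dimensional regularization, which removes the power divergences already counted in (\ref{mT}). The angular average of $(\cos\vartheta-i\epsilon)^{-2}$ is $-1$, and so
\begin{gather}
\int_{\bf q}\Delta=-\frac M{4\pi},\qquad\int_{\bf q}\Lambda=\frac{\sqrt\xi-1}{4\pi M},\nonumber\\
\int_{\bf q}\frac{\Delta}{(q_z-i\epsilon)^2}=-\frac1{4\pi M},\qquad\int_{\bf q}\frac{q_\perp^2\Delta}{(q_z-i\epsilon)^2}=\frac M{2\pi}.\label{ints}
\end{gather}
The same formulas hold for $\Delta_E$ with $M\to M_E$. No logarithmic ultraviolet divergence appears.

In the term with $\Delta-\Delta_E$ we expand
\begin{equation}
\frac1{E-h-\eta+i\epsilon}=-\frac1{q_z-i\epsilon}-\frac{E-h-q_\perp^2/2k}{(q_z-i\epsilon)^2}+\dots
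\end{equation}
The first term gives $-i\Gamma_0/2$, with
\begin{equation}
\Gamma_0=\frac T{4\pi}\,t^at^b\big(\ln M_E^2-\ln M^2\big)_{ab},
\end{equation}
which reproduces the leading damping rate of \cite{GL16}. The second term gives
\begin{equation}
\frac T{4\pi}\,t^a(E-h)t^b\big(M^{-1}-M_E^{-1}\big)_{ab}+\frac T{4\pi k}\,t^at^b(M-M_E)_{ab}.
\end{equation}
The term $2\Delta$ in the second line of (\ref{Sigma}) gives $-(T/4\pi k)\,t^at^bM_{ab}$. It cancels the part of the last expression that is proportional to $M$.

For the terms with $\Lambda$ we use
\[
\frac{\eta^2}{E-h-\eta+i\epsilon}=-\eta-(E-h)+O\big((E-h)^2\big).
\]
The part $-\eta$ cancels the term $q_\perp^2\Lambda/2k$ of the second line. The rest is $(T/4\pi)(1-\sqrt\xi)\,t^a(E-h)t^b(M^{-1})_{ab}$. Adding all the pieces at $\xi=0$, we find
\begin{align}
\Sigma(E)={}&-\frac i2\Gamma_0-\frac T{4\pi k}t^at^b(M_E)_{ab}-\frac T{8\pi k}Y_i^\dagger Y_j(M_S)_{ij}+\frac T{4\pi}K_{ab}\,t^a(E-h)t^b,\nonumber\\
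K={}&2M^{-1}-M_E^{-1}.\label{K}
\end{align}
For general $\xi$ the coefficient $2$ in $K$ becomes $2-\sqrt\xi$.

The dependence on $E$ is a wave-function renormalization. Let $z=(T/4\pi)K_{ab}t^at^b$, which is Hermitian and $O(g)$. Multiplying $E-h-\Sigma(E)$ on both sides by $1+z/2$ brings the pole condition to the form
\begin{equation}
\det\left(\omega-k-H+\tfrac i2\Gamma\right)=0.\label{disp}
\end{equation}
Both $H$ and $\Gamma=\Gamma_0+O(g^3T)$ are Hermitian, and
\begin{equation}
H=h-\frac T{4\pi k}t^at^b(M_E)_{ab}-\frac T{8\pi k}Y_i^\dagger Y_j(M_S)_{ij}+\frac T{8\pi}K_{ab}[t^a,[t^b,h]]+O(g^4T).\label{H}
\end{equation}

Unbroken generators commute with $h$, so $M^{-1}$ is needed only on the broken ones and $H$ is infrared finite. Through order $g^3T$ the matrix $\Gamma$ is built from gauge generators alone. It is therefore proportional to the identity on the three flavors of $\nu_L$, and their energies are $k$ plus the eigenvalues of $H$. For a particle charged under the unbroken group, $\Gamma_0$ has the usual logarithmic infrared divergence. In that case $H$ determines the phase of the propagator.

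It remains to find $v_1$ and $\bar A$, which make the one-loop potential of (\ref{static}) stationary. The effect of $\bar A$ on $v_1$ is of relative order $g^2$. Thus $v_1$ is the minimum, to first order in the loop term, of
\begin{equation}
V_T(\phi)-\frac T{12\pi}\tr\left[2M^3(\phi)+M_E^3(\phi)+M_S^3(\phi)\right].\label{V1}
\end{equation}

To second order in a constant $A_0$, the loop adds $-\frac12A_0\cdot\Pi A_0$ to $U$. There are three sources for this term. Let $S^{ab}=\{\theta^a,\theta^b\}$.
\begin{itemize}
\item The two transverse polarizations have their squared mass matrix shifted by $-f^{acd}f^{bed}A_0^aA_0^b$, with matrix indices $c,e$.
\item The scalar squared mass matrix is shifted by $-\frac12S^{ab}A_0^aA_0^b$.
\item The fields $\delta\phi_i$ and $\delta A_0^c$ mix with coefficient $(S^{cb}v)_iA_0^b$.
\end{itemize}
Using (\ref{ints}) and $\int_{\bf q}(q^2+m_1^2)^{-1}(q^2+m_2^2)^{-1}=1/[4\pi(m_1+m_2)]$, we obtain
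\begin{equation}
\Pi_{ab}=-\frac T{4\pi}\Big[2f^{acd}f^{bed}M_{ce}+\tr(\theta^a\theta^bM_S)+\sum_{i,c}\frac{(S^{ac}v)_i(S^{bc}v)_i}{M_{S,i}+M_{E,c}}\Big].\label{Pi}
\end{equation}
The last sum runs over the eigenvectors of $M_S$ and $M_E$. For $\mu=O(g^2T)$ the background is then
\begin{equation}
\bar A=-\left[M^2(v_1)+m_D^2+\Pi\right]^{-1}J,\label{Abar}
\end{equation}
with a relative error $O(g^2)$.

For large asymmetries with cancelling charges, hard corrections to $J$ compete with its leading value, and (\ref{Abar}) does not apply. Equation (\ref{H}) still holds, with $\bar A$ as a parameter of the state. Since $\bar A$ couples equally to all flavors, the energy differences between active neutrinos do not depend on it.

\section{Neutrino effective thermal masses}\label{s4}

Write $H=m_\infty^2/2k+{\cal V}$. Equation (\ref{H}) gives the effective thermal mass and the matter potential at NLO:
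\begin{align}
m_\infty^2={}&m^\dagger m+\Big(T^2+\frac{\mu^2}{\pi^2}\Big)\Big(\frac{t^at^a}4+\frac{Y_i^\dagger Y_i}8\Big)-\frac T{2\pi}t^at^b\Big(\sqrt{M^2+m_D^2}\,\Big)_{ab}\nonumber\\
&-\frac T{4\pi}Y_i^\dagger Y_j(M_S)_{ij}+\frac T{8\pi}K_{ab}[t^a,[t^b,m^\dagger m]]+O(g^4T^2),\label{mass}\\
{\cal V}={}&-\bar A^ct^c-\frac T{8\pi}K_{ab}\,\bar A^c\,[t^a,[t^b,t^c]]+O(g^4T).\label{pot}
\end{align}
These are our main results. For antineutrinos the matrices are transposed and ${\cal V}$ changes sign.

Two known limits follow. For $M=0$ the commutators vanish, and the corrections $-Tm_D/2\pi$ and $-TM_S/4\pi$ are those of \cite{CH1}. If instead we set $m_D=0$, a gauge boson of mass $M$ contributes
\begin{equation}
t^at^a\Big(\frac{T^2}4+\frac{\mu^2}{4\pi^2}-\frac{TM}{2\pi}\Big).
\end{equation}
This is twice the corresponding part of the squared effective mass in \cite{VQ}. The factor two is the usual ratio of the asymptotic squared mass to the squared mass at rest. Likewise, ${\cal V}$ reduces at leading order to the unscreened tadpole $t\cdot M^{-2}J$. Since $m_D\gtrsim M$ in our regime, this second limit misses a part of order one of the linear term.

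For the applications we need the square root of a positive $2\times2$ matrix $X$. By the Cayley--Hamilton theorem,
\begin{equation}
\sqrt X=\frac{X+d}{\sqrt{\tr X+2d}},\qquad d=\sqrt{\det X}.\label{sqrt}
\end{equation}

\subsection{Effective thermal masses for the unbroken phase}

Let $m_L$, $m_R$ and $m_B$ be the Debye masses of the three gauge factors. For $\mu\ll T$, Eq.~(\ref{debye}) gives $m_L^2=m_R^2=\frac83g^2T^2$ and $m_B^2=\frac83g'^2T^2$.

The bidoublet contains two $SU(2)_L$ doublets, with thermal mass eigenvalues $m_r$. Let $y_r^e$ and $y_r^N$ be their couplings to $e_R$ and $N_R$, and set ${\cal Y}_r=y_r^ey_r^{e\dagger}+y_r^Ny_r^{N\dagger}$. These matrices satisfy $\sum_r{\cal Y}_r=2(y_1y_1^\dagger+y_2y_2^\dagger)$. The triplet, of thermal mass $m_\Delta$, contributes $y_\Delta^\dagger y_\Delta(|\delta^0|^2+\frac12|\delta^+|^2)$ to the neutrino block of ${\cal M}^\dagger{\cal M}$. Hence
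\begin{align}
m_\infty^2&=\frac{3g^2+g'^2}{16}\tau^2-\frac T{8\pi}\big(3g^2m_L+g'^2m_B\big)+\delta_Y,\label{unb}\\
\delta_Y&=\sum_r{\cal Y}_r\Big(\frac{\tau^2}8-\frac{Tm_r}{4\pi}\Big)+\frac32y_\Delta^\dagger y_\Delta\Big(\frac{\tau^2}8-\frac{Tm_\Delta}{4\pi}\Big).
\end{align}

Only the Abelian field has a source, which we write as $J=g'\rho$. The two triplets give $\Pi=-3g'^2Tm_\Delta/\pi$. For $\mu=O(g^2T)$ the potential is therefore
\begin{equation}
{\cal V}=-\frac{g'^2\rho}{2\,(m_B^2-3g'^2Tm_\Delta/\pi)}.
\end{equation}

\subsection{Effective thermal masses for the parity-broken phase}

For $v_R\sim T$ the neutral $SU(2)_R$ field mixes with the $B-L$ field. In this basis
\begin{equation}
M_E^2=\begin{pmatrix}g^2v_R^2+m_R^2&-gg'v_R^2\\-gg'v_R^2&g'^2v_R^2+m_B^2\end{pmatrix}.
\end{equation}
The left-handed doublet is still massless and its background is Abelian, so both commutator terms vanish for it. Equation (\ref{unb}) holds with $m_B$ replaced by
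\begin{equation}
\hat M_B=\frac{g'^2v_R^2+m_B^2+d_R}{\sqrt{(g^2+g'^2)v_R^2+m_R^2+m_B^2+2d_R}},
\end{equation}
where $d_R^2=m_R^2m_B^2+v_R^2(g^2m_B^2+g'^2m_R^2)$. The scalar masses and eigenvectors in $\delta_Y$ are those of this phase.

The potential is $-\frac12g'^2\rho$ times the $B-L$ diagonal entry of the inverse matrix in (\ref{Abar}). For $T\ll v_R$ the heavy fields must be integrated out first, and (\ref{mass}) then applies to the remaining theory.

\subsection{Effective thermal masses in the fully-broken phase}

Near the electroweak crossover we take all non-standard fields to be heavy. Any further light scalars are covered by (\ref{mass}). The see-saw masses are negligible, and the low-energy theory is the Standard Model.

Set $g_Y^{-2}=g^{-2}+g'^{-2}$, $g_Z^2=g^2+g_Y^2$, $c=g/g_Z$ and $s=g_Y/g_Z$. The boson masses are $M_W=gv/2$ and $M_Z=g_Zv/2$. For $\mu\ll T$ the Debye masses are $m_2^2=\frac{11}6g^2T^2$ and $m_1^2=\frac{11}6g_Y^2T^2$.

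The charged eigenvalue of $M_E$ is $\tilde M_W=(M_W^2+m_2^2)^{1/2}$. In the neutral sector, in the basis $(W^3,B)$,
\begin{equation}
X\equiv M_E^2=\begin{pmatrix}c^2M_Z^2+m_2^2&-csM_Z^2\\-csM_Z^2&s^2M_Z^2+m_1^2\end{pmatrix}.
\end{equation}
The neutrino couples to the direction $Z=(c,-s)$. By (\ref{sqrt}), the relevant entry of $\sqrt X$ is
\begin{equation}
\hat M_Z=\frac{M_Z^2+c^2m_2^2+s^2m_1^2+d}{\sqrt{M_Z^2+m_1^2+m_2^2+2d}},\qquad d^2=m_1^2m_2^2+M_Z^2(c^2m_1^2+s^2m_2^2).
\end{equation}

Denote the background by $\bar A=(w,b)$. Only the charged generators contribute to the commutator in (\ref{H}). For flavor $l$ they give
\begin{equation}
\frac{g^2T}{8\pi}\Big(\frac2{M_W}-\frac1{\tilde M_W}\Big)(h_{\nu_l}-h_l),\qquad h_{\nu_l}-h_l=-gw-\frac{m_l^2}{2k}.
\end{equation}
The only scalars coupled to the neutrino are the charged Goldstone bosons, for which $M_S=0$. With $m_l=y_lv/\sqrt2$ we obtain
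\begin{align}
m_{\infty,l}^2={}&\Big(\frac{3g^2+g_Y^2}{16}+\frac{y_l^2}8\Big)\Big(T^2+\frac{\mu_l^2}{\pi^2}\Big)-\frac T{8\pi}\big(2g^2\tilde M_W+g_Z^2\hat M_Z\big)\nonumber\\
&-\frac{y_l^2T}{4\pi}\Big(2M_W-\frac{M_W^2}{\tilde M_W}\Big),\label{SMmass}\\
{\cal V}={}&-\frac{gw-g_Yb}2-\frac{g^3T}{8\pi}\Big(\frac2{M_W}-\frac1{\tilde M_W}\Big)w.\label{SMpot}
\end{align}

For small chemical potentials $J=(0,g_Y\rho_Y)$, with $\rho_Y=\frac13T^2(\mu_B-\sum_l\mu_l)$. At leading order ${\cal V}=-g_Y^2\rho_Ym_2^2/2d^2$. At NLO the background is $(w,b)=-[X(v_1)+\Pi]^{-1}J$. Let $m_h$ be the Higgs mass obtained from $V_T$. Equations (\ref{V1}) and (\ref{Pi}) give
\begin{align}
v_1^2={}&v^2+\frac T{2\pi m_h^2}\Big(4M_W^3+2M_Z^3+2M_W^2\tilde M_W+M_Z^2\hat M_Z+\tfrac32m_h^3\Big),\\
\bar A\cdot\Pi\bar A={}&-\frac T{4\pi}\Big\{4g^2w^2M_W+(gw-g_Yb)^2\Big[\frac{m_h}4+M_Z^2\Big(\frac1{m_h+\sqrt X}\Big)_{ZZ}\Big]\nonumber\\
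&\qquad\quad+2g_Y^2b^2\frac{M_W^2}{\tilde M_W}\Big\}.\label{SMPi}
\end{align}

Screening has a large effect. Take $g=0.65$, $g_Y=0.35$, $v=T$ and $\mu=0$, so that $\tilde M_W\simeq0.94\,T$ and $\hat M_Z\simeq0.87\,T$. The leading gauge term of (\ref{SMmass}) is then $0.087\,T^2$ and its correction is $-0.050\,T^2$. The unscreened linear term would be $-0.019\,T^2$. Screening also increases the flavor-dependent correction, by the factor $2-M_W/\tilde M_W\simeq1.65$.

We finally discuss gauge independence, which is expected for the position of a pole \cite{KKR}. It provides two checks of the calculation.

The first check is for $\bar A=0$, in a general theory and a general $R_\xi$ gauge. By the remark after (\ref{K}), the gauge loop adds to $H$ the term
\begin{equation}
-\frac{T\sqrt\xi}{16\pi k}\,(M^{-1})_{ab}[t^a,[t^b,m^\dagger m]].\label{xi}
\end{equation}
The Goldstone fluctuations are $\delta\phi=i\alpha^a\theta^av$, with
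\[
C_{ab}\equiv\langle\alpha^a\alpha^b\rangle=-\frac{T\sqrt\xi}{4\pi}(M^{-1})_{ab}.
\]
In the scalar tadpole, the ghost and longitudinal gauge loops cancel each other. The Goldstone loop shifts $v_1$ by $-\frac12C_{ab}\theta^a\theta^bv$, as one sees by expanding the identity $V_T'(e^{i\alpha\cdot\theta}v)=0$ to second order in $\alpha$.

The fluctuation and the shift together form the second-order expansion of $e^{i\alpha\cdot\theta}v$. Since ${\cal M}^\dagger{\cal M}$ transforms covariantly, they change its average by $-\frac12C_{ab}[t^a,[t^b,m^\dagger m]]$. After division by $2k$, this cancels (\ref{xi}).

The second check is for the potential (\ref{SMpot}), which we recalculate in the unitary gauge. The values of $v_1$ and $K$ are the same as in the Landau gauge. The Goldstone bosons are absent, but the charged field $W_0$ now mixes with the longitudinal part $W_\parallel$ through
\begin{equation}
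M_W^2|W_\parallel|^2-\tilde M_W^2|W_0|^2-|qW_0+gwW_\parallel|^2.\label{unit}
\end{equation}
The determinant of this form replaces the last term in the braces of (\ref{SMPi}) by $2g^2w^2\tilde M_W^3/M_W^2$. The leading-order background satisfies $g_YbM_W^2=gw\tilde M_W^2$. It follows that the change of $\Pi$ leaves $b$ fixed and shifts $w$ by $g^2Tw\tilde M_W/(2\pi M_W^2)$. This changes ${\cal V}$ by
\begin{equation}
-\frac{g^3Tw\tilde M_W}{4\pi M_W^2}.
\end{equation}

Equation (\ref{unit}) also gives a mixed propagator, $\langle W_zW_0^*\rangle=\langle W_0W_z^*\rangle=-Tgwq_z\Delta_E/M_W^2$. The intermediate charged lepton has residual momentum $-{\bf q}$ and propagator $1/q_z$. The mixed propagator therefore adds to the self-energy
\begin{equation}
\frac{g^2}2\int_{\bf q}\frac1{q_z}\Big(-\frac{2Tgwq_z\Delta_E}{M_W^2}\Big)=+\frac{g^3Tw\tilde M_W}{4\pi M_W^2}.
\end{equation}
The two changes cancel.

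\section{Conclusions}\label{s5}

We have obtained the energy of a thermal neutrino through order $g^3T$ in a general gauge theory with masses of order $gT$. The results (\ref{mass}) and (\ref{pot}) extend the NLO asymptotic mass of \cite{CH1} to broken phases and to finite density. They supply the terms of this order that are missing from the one-loop calculations of \cite{VQ,GL16,GL18}. In the Standard Model they give the real part that accompanies the NLO damping rate of \cite{JL}. We have applied them to the three phases of the LRSM.

The results do not cover soft neutrinos, large net gauge charges, or the narrow critical region in which the scalar masses fall to $g^2T$. At physical couplings the correction in (\ref{SMmass}) exceeds half of the leading term. The terms of order $g^4T$, which we have not calculated, may therefore be numerically significant.

\end{document}
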